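\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}
\newcommand{\ph}{\widehat{\Phi}}
\newcommand{\inv}[1]{\widetilde{#1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ev}{\operatorname{ev}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newenvironment{pf}[1][Proof]{\noindent{\it #1.}\quad}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}{\Large\bf
A short proof of the fundamental properties\\[2mm]
of the type $A$ $q$-Dunkl kernel}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{quote}
We give a short proof of the theorem of Baker and Forrester on the
$q$-analogue of the type $A$ Dunkl kernel. The kernel is shown to be
invariant under a simultaneous cyclic $q$-shift of its two sets of
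variables. Its eigenvalue equation then follows by shifting the index of
summation, as for the $q$-exponential series. No theory of lowering
operators is needed. The commutativity of the $q$-Dunkl operators and the
symmetrization formula for the kernel are obtained as consequences.
\end{quote}

\section{Introduction}

Our aim is to simplify the proof of the main theorem of Baker and Forrester
\cite{BF}, which extends properties of Dunkl's integral kernel
\cite{D91,BF98} to the setting of Macdonald polynomials. The model for the
argument is the series $e_q(z)=\sum_{k\ge0}z^k/((1-q)\cdots(1-q^k))$, for
which the substitution $k\mapsto k+1$ gives
\begin{equation}\label{eq}
z\,e_q(z)=e_q(z)-e_q(qz).
\end{equation}

We first recall the theorem. Let $E_\eta$ be the non-symmetric Macdonald
polynomials, $d_\eta,d'_\eta,e_\eta$ the associated products over the
diagram of $\eta$, $T_i$ the Demazure--Lusztig operators and $D_i$ the
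$q$-Dunkl operators. All of these are defined in Sections 2 and 3. The
kernel is the formal series
\begin{equation}\label{ker}
\K=\K_A(x;y;q,t):=\sum_{\eta\in\mathbb N^n}A_\eta\,
E_\eta(x;q,t)\,E_\eta(y;q^{-1},t^{-1}),
\qquad A_\eta:=\frac{d_\eta}{d'_\eta e_\eta},
\end{equation}
and the raising and lowering operators of \cite{BF} are
\[
\Phi_q:=x_nT_{n-1}^{-1}\cdots T_1^{-1},\qquad
\ph_q:=T_1\cdots T_{n-1}D_n .
\]
Throughout, a tilde on a scalar, function or operator means that $q,t,x$
are replaced by $q^{-1},t^{-1},y$. Thus $\inv G\inv f=\inv{Gf}$, and
operators with a tilde commute with those in the variables $x$.

\begin{thm}[{\cite[Theorem 5.2]{BF}}]\label{main}
The kernel satisfies
\begin{align*}
(a)&& T_i^{\pm1}\,\K&=\inv T_i^{\mp1}\,\K && (1\le i\le n-1),\\
(b)&& \ph_q\,\K&=\inv\Phi_q\,\K,\\
(c)&& D_i\,\K&=y_i\,\K && (1\le i\le n).
\end{align*}
\end{thm}

In \cite{BF}, part (c) is deduced from (b), and most of the work goes into
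(b). Commutation relations of the $D_i$ with the affine Hecke algebra are
established, $\Phi_q$ and $\ph_q$ are each shown to intertwine the
Cherednik operators, and their actions on $E_\eta$ are normalized by
following leading terms through $n-1$ Demazure--Lusztig operators. Part (a)
is checked against the matrices of $T_i^{\pm1}$ in the basis $E_\eta$,
quoted from \cite{MN}. Commutativity of the $D_i$ is a separate
calculation.

Here we obtain (a) by observing that one quadratic polynomial vanishes at
$(t,-1)$ and $(-1,t)$. It follows formally from (a) that
$\om\inv\om\K=\K$, where $\om$ is the cyclic $q$-shift. Multiplying $\K$ by
$x_ny_n$ is therefore the same as applying $x_n\om$ in both sets of
variables, and this only shifts the index in (\ref{ker}). The result is the
analogue of (\ref{eq}),
\begin{equation}\label{key}
x_ny_n\,\K=\K-t^{n-1}Y_n\,\K ,
\end{equation}
where $Y_n$ is the last Cherednik operator. This is the case $i=n$ of (c),
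and the rest of the theorem takes two lines. The actions of $\Phi_q$ and
$\ph_q$ on $E_\eta$ are never computed, and nothing is needed about the
$D_i$ beyond a recursive form of their definition.

The ingredients have the following sources. The two formulas which generate
the $E_\eta$ are due to Knop \cite{Kn} and Sahi \cite{Sa1}, and the
recurrences for $d_\eta,d'_\eta,e_\eta$ to Sahi \cite{Sa2}. Mimachi and
Noumi \cite[Section 2]{MN} verify from a product formula that their Cauchy
kernel is invariant under $T_i$ and $\om$, and deduce invariance under the
$Y_i$; we pass instead from $T_i$ and $Y_n$ to $\om$. Dunkl and Luque
\cite{DL} construct a pairing between $(q,t)$ and $(q^{-1},t^{-1})$
polynomials in the vector-valued case, and the algebra containing the $D_i$
is generalized in \cite{BEF}. Closest to our proof of (\ref{key}) is Dunkl
\cite[Section 2]{D18}, who reads off $D_nE_\eta$ from the raising formula
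and finds the adjoint of $\om$ from those of $T_i$ and $Y_i$. He works with
a different, symmetric bilinear form, for which $D_n$ is not adjoint to
$x_n$.

The proof of Theorem \ref{main} assumes only the standard operator
relations and the existence of the $E_\eta$, as stated in Section 2. So
that no work is hidden in references, Sahi's recurrences are proved in
Section 2, the recursion for $D_i$ in Section 3, and the Knop--Sahi
formulas in Section 4. Section 5 contains the proof of the theorem,
followed by the commutativity of the $D_i$ and the symmetrization of $\K$.

\section{Preliminaries}

We work over $\mathbb Q(q,t)$. Operators act on Laurent polynomials in
$x=(x_1,\dots,x_n)$, and termwise on series. Let $s_i$ interchange the
entries $i$ and $i+1$ of an $n$-tuple, and put
\begin{gather}
T_i:=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad
(\om f)(x):=f(qx_n,x_1,\dots,x_{n-1}),\label{Tdef}\\
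Y_i:=t^{i-n}\,T_i\cdots T_{n-1}\,\om\,T_1^{-1}\cdots T_{i-1}^{-1}.
\label{Ydef}
\end{gather}
Here $T_i$ is defined for $1\le i\le n-1$ and $Y_i$ for $1\le i\le n$. We
use the following standard relations of this representation of the affine
Hecke algebra:
\begin{gather}
(T_i-t)(T_i+1)=0,\qquad\text{that is,}\qquad tT_i^{-1}=T_i+1-t,
\label{quad}\\
T_ix_iT_i=tx_{i+1},\qquad T_iY_{i+1}T_i=tY_i,\qquad
[T_i,x_j]=[T_i,Y_j]=0\quad(j\ne i,i+1),\label{txy}\\
\om x_1=qx_n\om,\qquad \om x_{i+1}=x_i\om,\qquad
\om T_{i+1}=T_i\om,\qquad \om^2T_1=T_{n-1}\om^2 .\label{om}
\end{gather}

The diagram of a composition $\eta\in\mathbb N^n$ consists of the nodes
$s=(i,j)$ with $1\le j\le\eta_i$. Call the multiset
\[
W_i:=\{\eta_{i+1},\dots,\eta_n,\ \eta_1+1,\dots,\eta_{i-1}+1\}
\]
the {\it window} of row $i$. In this notation the leg length of $s=(i,j)$
and the leg colength of row $i$ are
\[
l(s)=\#\{w\in W_i: j\le w\le\eta_i\},\qquad
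l'_i=\#\{w\in W_i: w>\eta_i\},
\]
and the constants in (\ref{ker}) are the following products over the nodes
$s=(i,j)$:
\[
d_\eta=\prod_s\bigl(1-q^{\eta_i-j+1}t^{l(s)+1}\bigr),\quad
d'_\eta=\prod_s\bigl(1-q^{\eta_i-j+1}t^{l(s)}\bigr),\quad
e_\eta=\prod_s\bigl(1-q^{j}t^{n-l'_i}\bigr).
\]

Let $\eta^+$ be the decreasing rearrangement of $\eta$, and let $<$ be the
dominance order on compositions of equal size. Write $\nu\prec\eta$ if
$\nu^+<\eta^+$, or if $\nu^+=\eta^+$ and $\nu<\eta$. The non-symmetric
Macdonald polynomials \cite{Mac96,Ch} (see \cite[Section 1]{MN}) form the
basis of $\mathbb Q(q,t)[x]$ characterized by
\begin{equation}\label{Edef}
E_\eta=x^\eta+\sum_{\nu\prec\eta}b_{\eta\nu}x^\nu,\qquad
Y_iE_\eta=z_iE_\eta,\qquad z_i=z_i(\eta):=q^{\eta_i}t^{-l'_i}.
\end{equation}
The powers of $q$ in $z(\eta)=(z_1,\dots,z_n)$ determine $\eta$. Hence a
polynomial $f$ with $Y_jf=\lambda_jf$ for all $j$ is a multiple of $E_\eta$
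if $\lambda=z(\eta)$, and is zero if $\lambda$ is not of this form.

For given $\eta$ and $i<n$ we shall always write
\begin{equation}\label{cdef}
u:=\frac{z_{i+1}}{z_i},\qquad c:=\frac{t-1}{1-u},
\qquad\text{so that}\qquad cu=c+1-t=t\,\inv c .
\end{equation}
We also put $\Phi\eta:=(\eta_2,\dots,\eta_n,\eta_1+1)$.

\begin{lemma}\label{coef}
{\rm(a)} We have $z(\Phi\eta)=(z_2,\dots,z_n,qz_1)$ and
$A_\eta=\bigl(1-t^{n-1}z_n(\Phi\eta)\bigr)A_{\Phi\eta}$.

\noindent
{\rm(b)} If $\eta_i<\eta_{i+1}$, then $z(s_i\eta)=s_iz(\eta)$ and
$A_\eta=t^{-1}(t-c)(1+c)\,A_{s_i\eta}$.
\end{lemma}

\begin{pf}
(a) Under $\Phi$, rows $2,\dots,n$ keep their lengths and windows. Row $1$
becomes row $n$, and its length and all entries of its window increase by
one. So every row keeps its colength, which gives $z(\Phi\eta)$. The node
$(n,j+1)$ of $\Phi\eta$ contributes the same factors to $d,d'$ as the node
$(1,j)$ of $\eta$, and the remaining node $(n,1)$ has leg length
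$n-1-l'_1$. The product $e$ gains the factor with $j=\eta_1+1$. Therefore
\begin{equation}\label{ratio1}
\frac{d_{\Phi\eta}}{d_\eta}=\frac{e_{\Phi\eta}}{e_\eta}=1-qt^nz_1,\qquad
\frac{d'_{\Phi\eta}}{d'_\eta}=1-qt^{n-1}z_1 .
\end{equation}

(b) Let $m=\eta_i$ and $p=\eta_{i+1}$. When the two rows are exchanged,
only two window entries change: an entry $p$ becomes $p+1$ for the row of
length $m$, and an entry $m+1$ becomes $m$ for the row of length $p$. Every
row keeps its colength, so $z(s_i\eta)=s_iz(\eta)$ and
$e_{s_i\eta}=e_\eta$. The only leg length affected is that of
$s=(i+1,m+1)$, which drops by one. In $\eta$ it is
$\#\{w\in W_i:m<w\le p\}=l'_i-l'_{i+1}$, so $q^{p-m}t^{l(s)}=u$. Therefore
\begin{equation}\label{ratio2}
\frac{d_\eta}{d_{s_i\eta}}=\frac{1-tu}{1-u}=t-c,\qquad
\frac{d'_{s_i\eta}}{d'_\eta}=\frac{1-u/t}{1-u}=\frac{1+c}{t},
\end{equation}
and the assertion follows.
\end{pf}

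\section{$q$-Dunkl operators}

The operators of \cite{BF} are
\[
D_i:=x_i^{-1}\bigl(1-t^{n-1}B_iY_i\bigr),\qquad
B_i:=1+(t^{-1}-1)\sum_{j=i+1}^nt^{j-i}\,T_{ij}^{-1},
\]
where $T_{i,i+1}^{-1}=T_i^{-1}$ and
$T_{ij}^{-1}=T_i^{-1}T_{i+1,j}^{-1}T_i^{-1}$ for $j>i+1$. We need only the
following equivalent form, which appears in \cite{BF} and is taken as the
definition in \cite{D18}.

\begin{lemma}\label{drec}
We have $D_n=x_n^{-1}(1-t^{n-1}Y_n)$, and $D_i=t^{-1}T_iD_{i+1}T_i$ for
$i<n$.
\end{lemma}

\begin{pf}
Clearly $B_n=1$. Since $tT_i^{-2}=1+(1-t)T_i^{-1}$, we have
$B_i=tT_i^{-1}B_{i+1}T_i^{-1}$. By (\ref{txy}),
$t^{-1}T_ix_{i+1}^{-1}=x_i^{-1}T_i^{-1}$ and $Y_{i+1}T_i=tT_i^{-1}Y_i$.
Hence
$t^{-1}T_iD_{i+1}T_i=x_i^{-1}(1-t^{n}T_i^{-1}B_{i+1}T_i^{-1}Y_i)=D_i$.
\end{pf}

\section{Raising and exchange operators}

In place of $\Phi_q$ we use the Knop--Sahi operator $\Psi:=x_n\om$. It
sends monomials to monomials: $\Psi x^\nu=q^{\nu_1}x^{\Phi\nu}$.

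\begin{prop}\label{raise}
We have $\Psi E_\eta=q^{\eta_1}E_{\Phi\eta}$.
\end{prop}

\begin{pf}
By (\ref{txy}) and (\ref{om}), $T_k\Psi=\Psi T_{k+1}$ for $k\le n-2$, and
\[
T_{n-1}\om\,\Psi=T_{n-1}x_{n-1}\om^2=tx_nT_{n-1}^{-1}\om^2
=t\,\Psi\,\om T_1^{-1}.
\]
Moving $\Psi$ to the left through (\ref{Ydef}) thus gives
$Y_j\Psi=\Psi Y_{j+1}$ for $j<n$. Also
\[
Y_n\Psi=\om T_1^{-1}\cdots T_{n-1}^{-1}x_n\om
=t^{1-n}\om x_1T_1\cdots T_{n-1}\om=q\,\Psi Y_1 .
\]
So $\Psi E_\eta$ has the eigenvalues $z(\Phi\eta)$, and its coefficient of
$x^{\Phi\eta}$ is $q^{\eta_1}$.
\end{pf}

\begin{prop}\label{exch}
If $\eta_i=\eta_{i+1}$ then $T_iE_\eta=tE_\eta$. If $\eta_i<\eta_{i+1}$
then $(T_i-c)E_\eta=tE_{s_i\eta}$.
\end{prop}

\begin{pf}
Relations (\ref{quad}) and (\ref{txy}) give
\[
Y_iT_i=T_iY_{i+1}+(t-1)Y_i,\qquad Y_{i+1}T_i=T_iY_i-(t-1)Y_i .
\]
Together with $cu=c+1-t$, they show that $f:=(T_i-c)E_\eta$ satisfies
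$Y_jf=\lambda_jf$ with $\lambda=s_iz(\eta)$.

If $\eta_i=\eta_{i+1}$, then $u=t^{-1}$ and $c=t$. The vector $\lambda$
differs from $z(\eta)$ but has the same powers of $q$, so $f=0$.

If $\eta_i<\eta_{i+1}$, then $f$ is a multiple of $E_{s_i\eta}$. By
(\ref{Tdef}), $T_ix^\nu$ is a combination of $x^\nu$, $x^{s_i\nu}$ and
monomials $x^\mu$ with $\mu^+<\nu^+$. As $s_i\eta\succ\eta$, the monomial
$x^{s_i\eta}$ in $f$ arises only from $T_ix^\eta$, where its coefficient
is $t$.
\end{pf}

\section{Kernels}

We can now establish the properties of
$\K=\sum_\eta A_\eta E_\eta\inv E_\eta$, in the order (a), (c), (b).
\medskip

\begin{pf}[Proof of Theorem \ref{main}]
Put $Z_i:=\inv T_i^{-1}$. By (\ref{quad}), $Z_i=t\inv T_i+t-1$ and
$(Z_i-t)(Z_i+1)=0$.

(a) It suffices to show that $T_i-Z_i$ annihilates $\K$; the other sign
then follows on applying $T_i^{-1}\inv T_i$. By Proposition \ref{exch},
$T_i-Z_i$ annihilates each term with $\eta_i=\eta_{i+1}$. The other terms
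come in pairs $\eta,s_i\eta$ with $\eta_i<\eta_{i+1}$. For these,
Proposition \ref{exch} and (\ref{cdef}) give
\[
E_{s_i\eta}=t^{-1}(T_i-c)E_\eta,\qquad
\inv E_{s_i\eta}=t(\inv T_i-\inv c\,)\inv E_\eta=(Z_i-c)\inv E_\eta .
\]
By Lemma \ref{coef}(b), the pair therefore contributes
\[
t^{-1}A_{s_i\eta}\,\bigl[(T_i-c)(Z_i-c)+(t-c)(1+c)\bigr]\,
E_\eta\inv E_\eta .
\]
The operators $T_i$ and $Z_i$ commute and are diagonalizable with
eigenvalues $t,-1$. The bracket vanishes when $(T_i,Z_i)$ is $(t,-1)$ or
$(-1,t)$, so its product with $T_i-Z_i$ is zero.

(c) The map $G\mapsto G\inv G$ is multiplicative. We have
$T_i\inv T_i\K=\K$ by (a), and $Y_n\inv Y_n\K=\K$ term by term since
$z_n\inv z_n=1$. As $\om=Y_nT_{n-1}\cdots T_1$, it follows that
$\om\inv\om\K=\K$. Proposition \ref{raise} and Lemma \ref{coef}(a) now give
\[
x_ny_n\K=\Psi\inv\Psi\K=\sum_\eta A_\eta E_{\Phi\eta}\inv E_{\Phi\eta}
=\sum_{\nu:\,\nu_n\ge1}\bigl(1-t^{n-1}z_n(\nu)\bigr)A_\nu E_\nu\inv E_\nu .
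\]
The restriction on $\nu$ may be dropped, because $z_n(\nu)=t^{1-n}$ when
$\nu_n=0$. This proves (\ref{key}), that is, $D_n\K=y_n\K$. If
$D_{i+1}\K=y_{i+1}\K$, then Lemma \ref{drec} and (a) give
\[
D_i\K=t^{-1}T_iD_{i+1}T_i\K=t^{-1}Z_iy_{i+1}Z_i\K=y_i\K,
\]
the last step being $\inv T_iy_i\inv T_i=t^{-1}y_{i+1}$. So (c) holds by
descending induction.

(b) By (c) and (a),
$\ \ph_q\K=y_nT_1\cdots T_{n-1}\K=y_nZ_{n-1}\cdots Z_1\K=\inv\Phi_q\K$.
\end{pf}

The other two principal results of \cite{BF} follow quickly. The first is
\cite[Proposition 3.5]{BF}.

\begin{cor}
The $D_i$ map polynomials to polynomials, lowering the degree by one, and
as operators on polynomials they commute.
\end{cor}

\begin{pf}
Write $\K=\sum_\mu g_\mu(x)y^\mu$. Since $A_\eta\ne0$, the triangularity in
(\ref{Edef}) shows that the $g_\mu$ form a basis of $\mathbb Q(q,t)[x]$,
with $g_\mu$ homogeneous of degree $|\mu|$. By Theorem \ref{main}(c), $D_i$
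acts on $g_\mu$ by lowering $\mu_i$ by one, giving zero if $\mu_i=0$.
\end{pf}

The second is the symmetrization formula \cite[Proposition 5.4]{BF}. Its
original proof uses Lassalle's results on generalized binomial
coefficients, which can be avoided. Let $U^+:=\sum_{w\in S_n}T_w$, where
$T_w$ is the product of the $T_i$ along a reduced word for $w$, and let
$[n]_t!:=\sum_wt^{\ell(w)}=\prod_{i=1}^n(1-t^i)/(1-t)$. Then
$U^+T_i=tU^+$. We use three standard facts about the monic symmetric
Macdonald polynomials $P_\kappa$ (see \cite{Mac96} and
\cite[Section 2]{Mar}). First, $U^+E_\eta$ is a multiple of $P_{\eta^+}$.
Second, $P_\kappa$ lies in the span $V_\kappa$ of the $E_\eta$ with
$\eta^+=\kappa$, the coefficient of $E_\kappa$ being $1$. Third,
$\inv P_\kappa=P_\kappa(y)$.

\begin{prop}
With $b(\kappa):=\sum_i(i-1)\kappa_i$, and the sum taken over partitions
with at most $n$ parts,
\[
U^+\K=[n]_t!\sum_\kappa
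\frac{t^{b(\kappa)}}{d'_\kappa\,P_\kappa(1,t,\dots,t^{n-1})}\,
P_\kappa(x)P_\kappa(y).
\]
\end{prop}

\begin{pf}
We can write $U^+\K=\sum_\kappa P_\kappa\inv G_\kappa$ with
$G_\kappa\in V_\kappa$. By Theorem \ref{main}(a),
$\inv T_iU^+\K=U^+T_i^{-1}\K=t^{-1}U^+\K$, so $T_iG_\kappa=tG_\kappa$.
Hence $G_\kappa=U^+G_\kappa/[n]_t!$ is a multiple of $P_\kappa$, and
$U^+\K=\sum_\kappa\alpha_\kappa P_\kappa(x)P_\kappa(y)$ for some scalars
$\alpha_\kappa$. Comparing coefficients of $\inv E_\kappa$ gives
\begin{equation}\label{alpha}
\alpha_\kappa P_\kappa=A_\kappa U^+E_\kappa .
\end{equation}

Let $\ev$ denote evaluation at $x=(1,t,\dots,t^{n-1})$. We derive
Cherednik's formula \cite{Ch} for $\ev E_\eta$ as in
\cite[Section 3]{Mar}. By (\ref{Tdef}), $\ev\circ\,T_i=t\ev$, and so
$\ev\circ\,\om=\ev\circ\,Y_1$. Propositions \ref{raise} and \ref{exch} then
give
\[
\ev E_{\Phi\eta}=t^{n-1-l'_1}\ev E_\eta,\qquad
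\ev E_{s_i\eta}=t^{-1}(t-c)\ev E_\eta\quad(\eta_i<\eta_{i+1}).
\]
By (\ref{ratio1}), (\ref{ratio2}) and the changes of leg length found with
them, $t^{\sum_sl(s)}e_\eta/d_\eta$ obeys the same recurrences. Every
composition is reached from $0$ by these steps: to go backwards, move the
last non-zero part to the end and undo $\Phi$. Thus
$\ev E_\eta=t^{\sum_sl(s)}e_\eta/d_\eta$. For a partition,
$\sum_sl(s)=b(\kappa)$, so applying $\ev$ to (\ref{alpha}) gives
$\alpha_\kappa\ev P_\kappa=[n]_t!\,t^{b(\kappa)}/d'_\kappa$.
\end{pf}

\end{document}
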